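\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\T}{\mathfrak T}
\newcommand{\sst}{\stackrel{\star}{\sim}}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\case}[1]{\smallskip\noindent{\bf #1}}

\title{A Complete Classification of Refined Wilf-Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to symmetry, the known Wilf-equivalences of single permutation patterns
form two infinite families and one sporadic pair. This list is known to be
complete only up to length 7. Two patterns are Wilf-equivalent when their
times of first appearance in a random sequence have the same distribution.
We ask for the joint distribution of the first appearances of all prefixes,
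and classify the patterns of every length under the resulting relation. Up
to symmetry, it consists of exactly the two families and the sporadic pair.
We also determine, for every length, all isomorphisms of generating trees
and all strong Wilf-equivalences on partial permutations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $\sigma\in S_k$ as $(\sigma_1,\ldots,\sigma_k)$, usually without
commas. The {\it type} of a sequence of distinct numbers is the permutation
with the same relative order. The {\it window} $\sigma[i,j]$ is the type of
$\sigma_i,\ldots,\sigma_j$, and the windows $\sigma[1,j]$ are the {\it
prefixes} of $\sigma$.

\begin{defn}{\rm A sequence {\it contains} $\sigma$ if one of its
subsequences has type $\sigma$, and {\it avoids} $\sigma$ otherwise. Let
$S_n(\sigma)$ consist of the members of $S_n$ which avoid $\sigma$. We call
$\sigma$ and $\tau$ {\it Wilf-equivalent}, $\sigma\sim\tau$, if
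$|S_n(\sigma)|=|S_n(\tau)|$ for all $n$.}
\end{defn}

The complement $\sigma^c$, the reverse $\sigma^r$ and the inverse generate
the eight {\it symmetries}, which preserve Wilf-classes. Put
$I_m=(1,\ldots,m)$ and $J_m=(m,\ldots,1)$. The {\it sum} $\alpha\oplus\beta$
consists of $\alpha$ followed by a higher copy of $\beta$, and the {\it skew
sum} $\alpha\ominus\beta$ of $\alpha$ followed by a lower copy. Every
permutation is uniquely a sum of indecomposable {\it components}.

Wilf asked in the 1980s for the classification of patterns under $\sim$.
Length 4 was settled by West \cite{We0,We1} and Stankova \cite{St1,St2},
length 5 by Babson and West \cite{BW}, and lengths 6 and 7 by Stankova and
West \cite{SW}. Every equivalence found in this work follows from the
symmetries and the relations
\begin{equation}
I_m\oplus\gamma\sim J_m\oplus\gamma,\qquad
(231)\oplus\gamma\sim(312)\oplus\gamma,\qquad (3124)\sim(3142).
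\label{list}
\end{equation}
These are due to Backelin, West and Xin \cite{BWX}, to Stankova and West
\cite{SW}, and to Stankova \cite{St1}, respectively. No further equivalence
has appeared, and the classification has not passed length 7 (see
\cite{Va}). The central question is whether the list (\ref{list}) is
complete.

It was remarked in \cite{SW} that each item of the list comes from a
stronger relation: the two families from shape-Wilf-equivalence, and the
sporadic pair from an isomorphism of generating trees. In this paper we give
a single stronger relation which holds for all three items, and prove that
for this relation the list is complete.

Let $X_1,X_2,\ldots$ be independent and uniform on $[0,1]$. For
$\sigma\in S_k$, let $T_j$ be the least $n$ such that $X_1,\ldots,X_n$
contains $\sigma[1,j]$. Since ${\mathbb P}(T_k>n)=|S_n(\sigma)|/n!$, the
Wilf-class of $\sigma$ is given by the distribution of $T_k$. (Such waiting
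times were studied for consecutive patterns in \cite{EL}.)

\begin{defn}{\rm Two patterns $\sigma,\tau\in S_k$ are {\it
prefix-Wilf-equivalent} (PWE), $\sigma\approx\tau$, if they give the same
joint distribution of $(T_1,\ldots,T_k)$.}
\end{defn}

Consider the following {\it moves}, in which $\gamma$ may be empty:
\[
\begin{array}{ll}
\text{(C)}\quad \sigma\leftrightarrow\sigma^c,&
\text{(R)}\quad \gamma\oplus(12)\leftrightarrow\gamma\oplus(21),\\[2pt]
\text{(M)}\quad I_m\oplus\gamma\leftrightarrow J_m\oplus\gamma,&
\text{(S)}\quad (3124)\leftrightarrow(3142).\\[2pt]
\text{(W)}\quad (231)\oplus\gamma\leftrightarrow(312)\oplus\gamma,\qquad&
\end{array}
\]
Note that (R) is a symmetric image of (M) with $m=2$.

\begin{thm}[Main result]
Two patterns of any length are prefix-Wilf-equivalent if and only if they
are connected by the moves {\rm (C), (M), (W), (R), (S)}. Consequently, PWE
and the symmetries generate the same equivalence relation as the list
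{\rm (\ref{list})} and the symmetries.
\label{thm-main}
\end{thm}

Our methods also classify two older refinements of Wilf-equivalence. The
{\it generating tree} $\T(\sigma)$ is the rooted tree of all
$\sigma$-avoiding permutations, in which the parent of a node is obtained by
deleting its last entry. (In \cite{We1,St1,SW} the largest entry is deleted;
the two conventions correspond under inversion.) West found isomorphisms
among the trees of $(1234)$, $(1243)$ and $(2143)$, and Stankova found the
one behind (S).

\begin{thm}
We have $\T(\sigma)\cong\T(\tau)$ if and only if $\sigma$ and $\tau$ are
connected by the moves {\rm (C), (R), (S)}, and {\rm (M)} with $m=2$.
\label{thm-tree}
\end{thm}

The second refinement is due to Claesson, Jel\'{\i}nek, Jel\'{\i}nkov\'a and
Kitaev \cite{CJJK}. A {\it partial permutation} of length $n$ has {\it holes}
$\diamond$ in a set $H$ of positions, and a permutation of $1,\ldots,n-|H|$
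in the others. It avoids $\sigma$ if it does so for every way of filling the
holes with new real numbers. Let $s_n^H(\sigma)$ be the number of avoiders.
Two patterns are {\it strongly $\star$-Wilf-equivalent}, $\sigma\sst\tau$,
if $s_n^H(\sigma)=s_n^H(\tau)$ for all $n$ and $H$. It is shown in
\cite{CJJK} that both infinite families have this property.

\begin{thm}
We have $\sigma\sst\tau$ if and only if $\sigma$ and $\tau$ are connected by
the moves {\rm (C), (M), (W)} and the rotated moves
$\gamma\oplus I_m\leftrightarrow\gamma\oplus J_m$ and
$\gamma\oplus(231)\leftrightarrow\gamma\oplus(312)$.
\label{thm-holes}
\end{thm}

We do not settle Wilf's original problem, which concerns $T_k$ alone; see
Section~\ref{sec-discussion}. The key property of the refined relations is
that they pass to all windows. This permits an induction on the length,
which leaves only a few explicit families of pairs to be separated.

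\smallskip
We use two consequences of the classification of short patterns; both can
be read from the tables in \cite[Section 6]{SW}.
\begin{itemize}
\item[(K4)] There are three Wilf-classes in $S_4$: the one obtained from
$(1234)$ by symmetries and (M), the pair $\{(1324),(4231)\}$, and the rest.
\item[(K5)] A pattern in $S_5$ is Wilf-equivalent only to its symmetric
images, unless one of them is $I_m\oplus\gamma$ or $J_m\oplus\gamma$ with
$m\geq2$. The exception does not apply to $(23415)$, nor to a pattern
containing $(2413)$ or $(3142)$.
\end{itemize}

\section{The Moves Preserve Waiting Times}
\label{sec-moves}

Since $T_1<\cdots<T_k$, the joint distribution is determined by the
probabilities of the events
\begin{equation}
\{T_j>n_j\ \text{for all}\ j\},\qquad 0\leq n_1\leq\cdots\leq n_k.
\label{events}
\end{equation}

\begin{lem}
If $\T(\sigma)\cong\T(\tau)$, then $\T(\sigma[1,j])\cong\T(\tau[1,j])$ for
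all $j$, and $\sigma\approx\tau$.
\label{lem-tree}
\end{lem}

\pf A node $\pi\in S_n$ avoids $\sigma[1,j]$ exactly when no way of
appending $k-j$ entries creates $\sigma$. This means that $\pi$ has
$(n+k-j)!/n!$ descendants on level $n+k-j$, a property preserved by
isomorphisms. Thus an isomorphism restricts to the trees of the prefixes. It
also matches the nodes of level $n_k$ which realize (\ref{events}). \qed

\smallskip
The move (C) clearly preserves the tree. So does (S), by the theorem of
\cite{St1}: indeed $(3124)^c=(4132)^{-1}$ and $(3142)^c=(3142)^{-1}$. The
next lemma is the general form of West's isomorphisms \cite{We0,We1}; we
include a proof for completeness.

\begin{lem}
For every $\gamma$ we have $\T(\gamma\oplus(12))\cong\T(\gamma\oplus(21))$
and $\T((12)\oplus\gamma)\cong\T((21)\oplus\gamma)$.
\label{lem-West}
\end{lem}

\pf We may assume that $\gamma$ is nonempty. A new last entry can be placed
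at $n+1$ heights, or {\it sites}, relative to $\pi\in S_n$. A site is {\it
active} if the result is a node.

For the first isomorphism, let $t$ be the least entry of $\pi$ which is the
top of an occurrence of $\gamma$, or $t=\infty$ if there is none. Label
$\pi$ by $(\rho,d)$, where $\rho$ is the type of the entries $\leq t$, and
$d$ is the number of active sites above $t$. All sites below $t$ are active.
Using one of them can only move $t$ down, and deactivates no site. The new
label then depends only on the old label and the site, in the same way in
both trees.

Now append $y$ at an active site above $t$; this does not change $\rho$. For
$\gamma\oplus(12)$ it deactivates the sites above $y$, and for
$\gamma\oplus(21)$ the sites between $t$ and $y$. In both trees these $d$
children have the labels $(\rho,1),\ldots,(\rho,d)$. Hence the trees grow by
the same rule.

For the second isomorphism, let $\alpha\in\{(12),(21)\}$ and $\pi\in S_n$.
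Let $t_s$ be the least top of an occurrence of $\alpha$ in
$\pi_1,\ldots,\pi_s$, or $n+1$ if there is none. Call $\pi_i$ {\it high} if
$\pi_i>t_{i-1}$. Label $\pi$ by $(t_0,\ldots,t_n)$ together with the
positions and values of its high entries. Now $\pi$ contains
$\alpha\oplus\gamma$ if and only if, for some $s$, the entries after
position $s$ and above $t_s$ contain $\gamma$. These entries are high, so the
label decides whether $\pi$ is a node.

Append an entry of value $v$. If $v>t_n$, it is high, and the new label is
determined by $v$ and the old label. If $v\leq t_n$, it is not high, and all
old $t_s$ and high values increase by 1. The entries below $t_n$ avoid
$\alpha$, so they are monotone. It follows that $t_{n+1}$ runs once through
$2,\ldots,t_n+1$ as $v$ runs through $1,\ldots,t_n$. So the rule is again
independent of $\alpha$. \qed

\smallskip
We draw $\pi$ with an entry in column $i$ and row $\pi_i$, counted from the
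southwest corner. A {\it transversal} of a board has one entry in each row
and column. It contains $\alpha$ if some occurrence of $\alpha$ spans a
rectangle lying in the board. In a Ferrers board, justified to the left and
bottom, a {\it border rectangle} reaches from the southwest corner to a
point of the northeast border. We need two known bijections on the
transversals of a Ferrers board.
\begin{itemize}
\item[(B1)] Krattenthaler \cite[Theorems 1--3]{Kr} gives a bijection which,
in every border rectangle, exchanges the lengths of the longest increasing
and the longest decreasing subsequence.
\item[(B2)] Bloom and Saracino \cite[Section 2]{BS} give a bijection from
$(231)$-avoiders to $(312)$-avoiders which, in every border rectangle with
$N>0$ entries, changes the length of the longest increasing subsequence from
$\ell$ to $N+1-\ell$.
\end{itemize}

\begin{lem}
The moves {\rm (M)} and {\rm (W)} preserve PWE classes.
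\label{lem-left}
\end{lem}

\pf We adapt the argument of \cite{BW,BWX}. Let $\sigma=\alpha\oplus\gamma$
with $\alpha\in S_m$, fix an event (\ref{events}), and let $\pi\in S_{n_k}$.
Consider, for all $i\geq1$, the occurrences of $\gamma[1,i]$ in the first
$n_{m+i}$ columns. The {\it shadow} of such an occurrence is the rectangle
of cells strictly southwest of all its entries. Let $Y$ be the union of the
first $n_m$ columns and all shadows.

If an occurrence has an entry in $Y$, its shadow lies in the first $n_m$
columns or strictly inside another shadow. So the occurrences outside $Y$
suffice to produce $Y$. Rearrange the entries in $Y$, within $Y$ and within
the rows and columns they occupy. The occurrences outside $Y$ survive, and
new ones have their shadows in $Y$. Thus $Y$ is unchanged. In this way
$S_{n_k}$ splits into classes, independent of $\alpha$, each of which is the
set of transversals of a Ferrers board. The first $n_m$ columns of this
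board have full height.

Within a class, the conditions $T_j>n_j$ for $j\geq m$ say that the
transversal avoids $\alpha$. For $j<m$ they say that the first $n_j$
columns, which form a border rectangle, avoid $\alpha[1,j]$. The bijection
(B1) carries these conditions for $I_m$ to those for $J_m$. The bijection
(B2) carries them for $(231)$ to those for $(312)$, because it turns
$\ell=1$ into $\ell=N$. \qed

\smallskip
This proves the ``if'' parts of Theorems~\ref{thm-main} and \ref{thm-tree}.

\section{Windows and Runs}

\begin{lem}
If $\sigma\approx\tau$, then $\sigma[i,j]\approx\tau[i,j]$ for all
$i\leq j$.
\label{lem-window}
\end{lem}

\pf For prefixes this is clear, so it suffices to treat the window $[2,k]$.
Condition on $T_2>m$. Then $X_1,\ldots,X_m$ is a monotone arrangement of $m$
independent uniform points, and is independent of the sequence
$Y_i=X_{m+i}$. Let $T'_1,\ldots,T'_{k-1}$ be the waiting times of
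$\sigma[2,k]$ in $Y_1,Y_2,\ldots$.

An occurrence of a prefix of $\sigma$ uses at most one of the $m$ points, so
$T_j-m\geq T'_{j-1}$ for $j\geq2$. The values $Y_i$ with $i\leq T'_{k-1}$
cut $[0,1]$ into finitely many intervals. If each interval contains one of
the $m$ points, then $T_j-m=T'_{j-1}$ for all $j\geq2$. The probability of
this tends to 1 as $m\to\infty$. Hence the distribution of $(T_j)$
determines that of $(T'_j)$. \qed

\smallskip
A {\it run} in a permutation is a block of adjacent entries which are
consecutive integers in monotone order. We recall a standard fact.
\begin{itemize}
\item[(D)] For $q<q'$, deleting entry number $q$ and deleting entry number
$q'$ give the same type if and only if the entries in positions
$q,\ldots,q'$ form a run.
\end{itemize}

\begin{defn}{\rm Let $i\leq x<l$, and let the longest run at the end of
$\sigma[i,x]$ come from $\sigma_r,\ldots,\sigma_x$. Put
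$\chi_\sigma(i,x,l)=0$ if one of $\sigma_i,\ldots,\sigma_{r-1}$ lies between
$\sigma_x$ and $\sigma_l$ in value, and $\chi_\sigma(i,x,l)=1$ otherwise.}
\end{defn}

If $\sigma[i,x]$ is monotone, then $\chi_\sigma(i,x,l)=1$. If it is not, then
$\chi_\sigma(i,x,l)=0$ whenever $\sigma_i$ lies between $\sigma_x$ and
$\sigma_l$; for $x=i+2$ the converse holds as well.

\begin{lem}
If $\sigma\approx\tau$, then $\chi_\sigma=\chi_\tau$.
\label{lem-chi}
\end{lem}

\pf By Lemma~\ref{lem-window} we may take $i=1$. It is enough to prove, for
$l>x$, that
\begin{equation}
(l+1)!\;{\mathbb P}(T_x=x,\ T_l\leq l+1)=(l-x)(l-1)+(l+1)
+\sum_{h=x+1}^{l}\chi_\sigma(1,x,h).
\label{eq-chi}
\end{equation}
By (D), each $\pi\in S_{l+1}$ containing $\sigma[1,l]$ arises in exactly one
way by inserting an entry $e$ into $\sigma[1,l]$, at some position $q$, so
that $e$ is not adjacent in value to the entry following it. We count the
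insertions for which $\pi[1,x]=\sigma[1,x]$. All those with $q>x$ qualify,
and they give the first two terms of (\ref{eq-chi}).

Let $q\leq x$. By (D), we need $e,\sigma_q,\ldots,\sigma_x$ to be a run in
$\pi[1,x+1]$. The entries $\sigma_1,\ldots,\sigma_x$ divide the values into
gaps. The condition says that $q\geq r$, and that $e$ lies in the gap next
to $\sigma_q$ on the side away from $\sigma_x$, or on either side if $q=x$.
So each gap touching one of $\sigma_r,\ldots,\sigma_x$ is used for exactly
one $q$. A gap holding $c$ of the entries $\sigma_{x+1},\ldots,\sigma_l$
offers $c+1$ values for $e$, and one of them is adjacent to $\sigma_q$.
Adding these numbers $c$ gives the sum in (\ref{eq-chi}). \qed

\section{The Critical Pairs}

We now separate the pairs which the induction will leave over. The first two
lemmas concern ordinary Wilf-equivalence. For $\beta\in S_m$ put
$f(\beta)=|S_{m+2}(\beta)|$; these numbers were studied by Ray and West
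\cite{RW}. Let $\varepsilon(\beta)=1$ if the first component of $\beta$ is
$J_a$ for some $a\geq1$, and $\varepsilon(\beta)=0$ otherwise.

\begin{lem}
There are constants $c_m$ such that
$f(1\oplus\beta)=f(\beta)+\varepsilon(\beta)+c_m$ for all $\beta\in S_m$.
\label{lem-eps}
\end{lem}

\pf Fix the positions and values of the left-to-right minima of
$\pi\in S_{m+3}$. The other entries form an arbitrary transversal of a
board: it consists of the cells, in the remaining rows and columns, which
lie northeast of some minimum. Moreover, $\pi$ avoids $1\oplus\beta$ exactly
when the transversal avoids $\beta$.

A single minimum contributes $f(\beta)$. With three or more minima the board
has size at most $m$, and the contribution does not depend on $\beta$. With
two minima the board is a square of size $m+1$, with a rectangle of $a$
columns and $b$ rows removed from its southwest corner. If $ab=0$, then
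$m^2+1$ transversals contain $\beta$, by (\ref{eq-chi}) with $x=1$ (or
directly if $m=1$).

Otherwise an occurrence of $\beta$ must omit the first column, with $a=1$,
or the bottom row, with $b=1$. These options account for $m+1-b$ and $m+1-a$
transversals. They can overlap only if $a=b=1$, which happens for exactly
one choice of the minima. By (D), a transversal in the overlap is
$J_{s+1}\oplus\delta$, where $\beta=J_s\oplus\delta$ and $s\geq1$. So the
overlap has size $\varepsilon(\beta)$. \qed

\smallskip
The next proof rests on a square with two opposite corner cells removed, a
shape which also plays this role in \cite{BP,JK}.

\begin{lem}
For $m\geq2$, the pattern $1\oplus J_m\oplus1$ is Wilf-equivalent neither to
$I_{m+2}$ nor to $1\oplus(J_{m-1}\ominus(12))$.
\label{lem-dent}
\end{lem}

\pf Both $J_m\oplus1$ and $J_{m-1}\ominus(12)$ are Wilf-equivalent to
$I_{m+1}$, and their values of $\varepsilon$ differ. So the second claim
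follows from Lemma~\ref{lem-eps}.

For the first, let $n=m+5$ and $\alpha\in\{I_m,J_m\}$. Fix the left-to-right
minima and the right-to-left maxima of $\pi\in S_n$. The other entries form
an arbitrary transversal of the board $B$ of remaining cells which lie
northeast of a minimum and southwest of a maximum. As before, $\pi$ avoids
$1\oplus\alpha\oplus1$ exactly when this transversal avoids $\alpha$. The
board is a square with staircases removed from its southwest and northeast
corners. If one staircase is empty, then $I_m$ and $J_m$ have equally many
avoiders on $B$, by (B1).

If neither is empty, there are at least two minima and two further maxima,
so $B$ has size at most $m+1$. An occurrence of $\alpha$ must then omit the
first column and top row, or the last column and bottom row. So only the
transversals $1\ominus\alpha$ and $\alpha\ominus1$ can contain $\alpha$, and
which of the two options are available depends only on $B$. These two
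transversals coincide for $J_m$, but not for $I_m$. Hence $J_m$ has at least
as many avoiders as $I_m$, and it has more when $B$ is a square of size
$m+1$ missing only its southwest and northeast cells. This board occurs, for
$\pi_1=3$, $\pi_3=1$, $\pi_{n-2}=n$, $\pi_n=n-2$. \qed

\begin{lem}
For nonempty $\gamma$, we have
$1\ominus(\gamma\oplus(12))\not\approx1\ominus(\gamma\oplus(21))$.
\label{lem-orient}
\end{lem}

\pf Suppose the contrary. Let $\gamma\in S_g$, $k=g+3$ and $n=2k-2$. Let $E$
be the event $\{T_{k-2}=k-2,\ T_k>n\}$, and let $E_v$ be the number of
$\pi\in S_n$ with $\pi_1=v$ which realize $E$.

We first show that $E_v$ is the same for both patterns. Given $T_2>m$, we
have $X_1<\cdots<X_m$, and $X_m$ has density $mu^{m-1}$. Both patterns start
with their maximum, so an occurrence of a prefix which uses one of these
points may use $X_m$. Thus the sequence $X_m,X_{m+1},\ldots$ has waiting
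times $T_j-m+1$ for $j\geq2$. It follows that the polynomial
\[{\mathbb P}(E\mid X_1=u)=\sum_vE_v\,
\frac{u^{v-1}(1-u)^{n-v}}{(v-1)!\,(n-v)!}\]
has the same moments on $[0,1]$ for both patterns. So the $E_v$ agree.

Take $v=n-2$, and let $\beta\in\{(12),(21)\}$. Consider the $\pi$ with
$\pi_1=n-2$ which begin with $1\ominus\gamma$. The entries below $\pi_1$
form a permutation $w\in S_{2g+1}$ with $w[1,g]=\gamma$. The two entries
above $\pi_1$ are placed freely among the last $k$ positions. By
Lemmas~\ref{lem-tree} and \ref{lem-West}, the number of such $\pi$ in which
$w$ avoids $\gamma\oplus\beta$ is independent of $\beta$.

Such a $\pi$ contains $1\ominus(\gamma\oplus\beta)$ only if the occurrence
starts above $\pi_1$, and so consists of the last $k$ entries. These $\pi$
correspond bijectively to the $(\gamma\oplus\beta)$-avoiders in
\[W=\{w\in S_{2g+1}:\ w[1,g]=\gamma,\ \ w[g+1,2g+1]=\gamma\oplus1\}.\]
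Hence $\gamma\oplus(12)$ and $\gamma\oplus(21)$ have equally many avoiders
in $W$.

If $w\in W$ contains $\gamma\oplus(21)$, then the last two entries of the
occurrence come after position $g$. Replacing the last one by $w_{2g+1}$
gives an occurrence of $\gamma\oplus(12)$. Now take the $w\in W$ whose first
$g$ entries have the values $g,\ldots,2g-1$. It contains $\gamma\oplus(12)$.
It avoids $\gamma\oplus(21)$, because every inversion after position $g$ ends
in a value below $g$. This is a contradiction. \qed

\begin{lem}
We have $(1234)\not\approx(1432)$ and $(1342)\not\approx(1423)$. For
$k\geq5$,
\[(k-1,2,3,\ldots,k-2,k,1)\not\approx(k-1,1,2,\ldots,k-3,k,k-2).\]
\label{lem-count}
\end{lem}

\pf Let $N(\sigma)=(k+2)!\,{\mathbb P}(T_3>4,\ T_k\leq k+2)$. In a
permutation counted here, $\sigma$ occurs using two of the first four
entries and all of the last $k-2$. The latter divide the values into $k-1$
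gaps. So we count the ways to choose $\rho\in S_4(\sigma[1,3])$ and to
distribute its values $1,2,3,4$, in order, among the gaps, so that two
entries of $\rho$ can play $\sigma_1$ and $\sigma_2$. There are always 14
choices of $\rho$.

For $(1234)$, the lowest gap receives 2, 3 or 4 values, and
$N=3\cdot5+2\cdot10+13=48$. For the other patterns $\sigma_1$ and $\sigma_2$
lie in different gaps. Let $U<V$ be the sets of values sent to these two
gaps. For $(|U|,|V|)=(1,1)$, $(1,2)$, $(2,1)$, $(1,3)$, $(2,2)$, $(3,1)$ in
turn, we find
\begin{gather*}
N(1342)=5+8+7+9+10+9=48,\\
N(1432)=N(1423)=5+7+7+9+10+9=47.
\end{gather*}

The last two patterns both begin with type $(312)$. The numbers of
$\rho\in S_4(312)$ in which a value of $V$ precedes a value of $U$ are as
follows.
\[
\begin{array}{c||c|c|c|c|c|c|c|c|c}
U|V&1|3&1|4&2|3&2|4&3|4&23|4&2|34&12|4&1|34\\\hline
&7&5&7&4&5&7&7&7&7
\end{array}
\]
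Suppose there are $A$ gaps below the two special gaps and $B$ gaps between
them; above them there is exactly one. The cases not in the table put no
value into these $A+B$ gaps. Therefore
\[N=\text{const}+21(A+B)+4AB+5\binom{A+1}{2}+5\binom{B+1}{2}.\]
Our patterns have $(A,B)=(1,k-5)$ and $(0,k-4)$, so their values of $N$
differ by $k-5$. For $k=5$ they are $(42351)$ and $(41253)$. Only the second
contains $(2413)$ or $(3142)$, and (K5) applies. \qed

\begin{cor}
Listing only the patterns which begin with an ascent, the PWE classes in
$S_4$ are
\begin{gather*}
\{1234,1243,2341,3412,3421\},\quad\{1432\},\quad\{1324\},\\
\{1342\},\quad\{1423\},\quad\{2314,2413,2431\}.
\end{gather*}
\label{cor-S4}
\end{cor}

\pf Each set is connected by moves. By (K4) and Lemma~\ref{lem-count}, it
remains to separate the last set from $(1342)$ and $(1423)$. This is done by
$\chi(1,3,4)$. \qed

\smallskip
We record the consequence which will be used most. It applies equally to
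complements.
\begin{itemize}
\item[(P)] Let $\sigma\approx\tau$ in $S_4$, with $\sigma[1,3]=(132)$. Then
$\tau[1,3]$ is not monotone. If $\tau[1,3]=(231)$, then $\sigma=(2431)$ and
$\tau\in\{(2314),(2413)\}$.
\end{itemize}

\section{The Classification and Its Consequences}

Call $\sigma\neq\tau$ in $S_k$ {\it twins} if they have the same windows
$[1,k-1]$ and $[2,k]$. Equivalently, $\sigma_1$ and $\sigma_k$ are
consecutive integers, and $\tau$ is obtained by exchanging them.

\begin{lem}
Twins of length $k\geq4$ are not PWE.
\label{lem-twins}
\end{lem}

\pf Suppose they are. Let $\sigma_x$, $1<x<k$, be adjacent in value to the
pair $\{\sigma_1,\sigma_k\}$. If $\sigma[1,x]$ is not monotone, then
$\chi(1,x,k)$ differs for the twins. So it is monotone, which forces $x=2$.
In particular there is only one such $x$. After complementing we have
$\{\sigma_1,\sigma_k\}=\{1,2\}$ and $\sigma_2=3$.

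The twins are now $1\oplus(\mu\ominus1)$ and $(1\oplus\mu)\ominus1$, where
$\mu$ has length at least 2 and starts with 1. We apply Lemma~\ref{lem-eps}
twice, using $(\beta\ominus1)^r=1\oplus\beta^r$. Up to a common constant,
the two values of $f$ are
\[\varepsilon(\mu^r)+\varepsilon(\mu\ominus1)\quad\text{and}\quad
\varepsilon(\mu)+\varepsilon(\mu^r\ominus1).\]
Both $\varepsilon(\mu^r)$ and $\varepsilon(\mu^r\ominus1)$ equal 1 exactly
when $\mu$ is increasing. But $\varepsilon(\mu\ominus1)=0$ and
$\varepsilon(\mu)=1$. So the twins are not even Wilf-equivalent. \qed

\begin{prop}
Let $\sigma\approx\tau$ be distinct patterns of length $k\geq3$ with
$\sigma[1,k-1]=\tau[1,k-1]$. After possibly complementing both and
exchanging them, one of the following holds:
\begin{itemize}
\item[(a)] $\sigma=\gamma\oplus(21)$ and $\tau=\gamma\oplus(12)$;
\item[(b)] $\sigma=I_{k-1}\ominus1$, and $\tau$ is $I_k$ or
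$I_{k-2}\oplus(21)$;
\item[(c)] $\sigma=(2413)$ and $\tau=(2314)$.
\end{itemize}
\label{prop-last}
\end{prop}

\pf This is immediate for $k=3$, and follows from Corollary~\ref{cor-S4} for
$k=4$. Let $k\geq5$. The windows $\sigma[2,k]$ and $\tau[2,k]$ are PWE by
Lemma~\ref{lem-window} and distinct by Lemma~\ref{lem-twins}. By induction
we may assume that they satisfy (a), (b) or (c). Write $\chi$ for the common
value of $\chi(1,k-1,k)$.

\case{Case I.} $\sigma[2,k]=\gamma\oplus(21)$ and
$\tau[2,k]=\gamma\oplus(12)$. If $\sigma_1<\sigma_{k-1}$, then
$\tau=\delta\oplus(12)$ for some $\delta$. The pattern $\delta\oplus(21)$ is
PWE to $\sigma$ and has the same two windows of length $k-1$. By
Lemma~\ref{lem-twins} it equals $\sigma$, and (a) holds.

If $\sigma_1>\sigma_{k-1}$, then $\sigma=1\ominus(\gamma\oplus(21))$ and
$\chi=1$. So $\tau_1$ is not between $\tau_{k-1}$ and $\tau_k$. Hence
$\tau=1\ominus(\gamma\oplus(12))$, contrary to Lemma~\ref{lem-orient}.

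\case{Case II.} $\sigma[2,k]=I_{k-2}\ominus1$, and $\tau[2,k]$ is $I_{k-1}$
or $I_{k-3}\oplus(21)$. If $\sigma_1<\sigma_2$, then $\tau$ is $I_k$ or
$I_{k-2}\oplus(21)$. Both are PWE to $I_{k-1}\ominus1$, which therefore
equals $\sigma$ by Lemma~\ref{lem-twins}. So (b) holds.

If $\sigma_2<\sigma_1<\sigma_{k-1}$, then $\chi=0$. Only $\tau_1$ can lie
between $\tau_{k-1}$ and $\tau_k$, so $\tau_k<\tau_1<\tau_{k-1}$. This gives
the last pair of Lemma~\ref{lem-count}, a contradiction.

If $\sigma_1>\sigma_{k-1}$, then $\sigma^c=1\oplus J_{k-2}\oplus1$ and
$\chi=1$. Hence $\tau^c$ is $1\oplus J_{k-1}\sim I_k$ or
$1\oplus(J_{k-3}\ominus(12))$, contrary to Lemma~\ref{lem-dent}.

\case{Case III.} $k=5$, $\sigma[2,5]=(2413)$ and $\tau[2,5]=(2314)$. Then
$\tau$ is one of $(13425)$, $(23415)$, $(32415)$, $(42315)$, $(52314)$. All
five avoid $(2413)$ and $(3142)$, contrary to (K5). \qed

\medskip
\noindent{\sc Proof of Theorem~\ref{thm-main}:} By Section~\ref{sec-moves},
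it remains to connect any two PWE patterns by moves. For $k\leq3$ all
patterns are connected, and for $k=4$ we have Corollary~\ref{cor-S4}. Let
$k\geq5$.

Call a pattern {\it reduced} if neither it nor its complement is
$J_m\oplus\gamma$ with $m\geq2$, or $(312)\oplus\gamma$, for a nonempty
$\gamma$. Using (C), (M) and (W), we may assume that $\sigma$ and $\tau$ are
reduced and that $\sigma[1,2]=\tau[1,2]$. If $\sigma\neq\tau$, let $p\geq3$
be least with $\sigma[1,p]\neq\tau[1,p]$. Proposition~\ref{prop-last} leaves
four possibilities for these prefixes.

\case{Case I.} They are $\gamma\oplus(21)$ and $\gamma\oplus(12)$. If $p<k$,
the windows $[p-2,p+1]$ violate (P). So $p=k$, and the patterns differ by
(R).

\case{Case II.} They are $I_{p-1}\ominus1$ and $I_p$. Then $\chi(1,p,l)=1$
for all $l>p$, which forces $\sigma_l<\sigma_1$. Thus
$\sigma=I_{p-1}\ominus\gamma$ is not reduced.

\case{Case III.} They are $I_{p-1}\ominus1$ and $I_{p-2}\oplus(21)$. As
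$\sigma$ is reduced, $p<k$. By (P), $\sigma[p-2,p+1]$ is $(2314)$ or
$(2413)$, and $\tau[p-2,p+1]=(2431)$.

If $p\geq4$, then $\sigma[p-3,p+1]$ is $(23415)$ or $(23514)$, while
$\tau[p-3,p+1]$ is $(13542)$ or $(23541)$. The first two contain $(1234)$ or
$(2413)$, and the last two contain no symmetric image of either. This
contradicts (K5).

If $p=3$, then $\tau[2,4]$ is monotone. Applying (P) to the windows $[2,5]$
gives $\sigma[2,4]\neq(312)$, so $\sigma[1,4]=(2314)$. Also $\chi(2,4,l)=1$
for $l\geq5$, so $\sigma_l>\sigma_2$ and $\sigma=(231)\oplus\gamma$. Then
$\chi(1,3,l)=0$ for $l\geq4$, which gives $\tau_l<\tau_1$. Thus
$\tau^c=(312)\oplus\gamma'$, and $\tau$ is not reduced.

\case{Case IV.} They are $(2413)$ and $(2314)$. By (P), $\sigma[2,5]=(3124)$,
and $\tau[2,5]$ is $(3241)$ or $(3142)$. So $\sigma[1,5]=(24135)$ and
$\chi(1,3,5)=0$. This gives $\tau_5>\tau_1$, whence $\tau[1,5]=(24153)$.
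Only the first of these two patterns has an entry in a corner of its
diagram, so they are not symmetric images. This contradicts (K5). \qed

\medskip
The classes are now easy to list. Let $k\geq4$. For a pattern with at least
two components, define its {\it normal form} as follows. Replace a first
component $J_m$ by $I_m$, a first component $(312)$ by $(231)$, and a last
component $(21)$ by $(12)$. The moves (M), (W), (R) with nonempty $\gamma$
preserve the normal form and connect each pattern to it. Apart from (S), a
pattern with one component can only be moved to its complement.

\medskip
\noindent{\sc Proof of Theorem~\ref{thm-tree}:} For $k\leq3$ all patterns
are connected by the permitted moves. Let $k\geq4$ and
$\T(\sigma)\cong\T(\tau)$. By the permitted moves we may assume that neither
pattern is a nontrivial skew sum, is $(2413)$ or $(3142)$, or has $(21)$ as
its first or last component. Suppose that $\tau\neq\sigma,\sigma^c$. By
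Lemma~\ref{lem-tree} and Theorem~\ref{thm-main}, the two patterns have the
same normal form. So for some nonempty $\gamma$ they are
\[(231)\oplus\gamma,\ \ (312)\oplus\gamma\qquad\text{or}\qquad
J_a\oplus\gamma,\ \ J_b\oplus I_{a-b}\oplus\gamma,\]
where $a>b\geq1$ and $a,b\neq2$. Pass to prefixes of length 4 in the first
case. In the second, use length $a+1$ if $b=1$, and $b+1$ if $b\geq3$. We
obtain $\T(2314)\cong\T(3124)$, or $\T(J_m\oplus1)\cong\T(I_{m+1})$ for some
$m\geq3$.

For a pattern of length $l\geq4$ and $\rho\in S_3$, let $e(\rho)$ count the
$\pi\in S_{l+1}$ which contain the pattern and have $\pi[1,3]=\rho$. The
multiset of these six numbers is an invariant of the tree. For $(3124)$ we
have $e(132)=1$, and for $I_{m+1}$ we have $e(231)=1$. For the other two
patterns the value 1 does not occur:
\[
\begin{array}{c||c|c|c|c|c|c}
\rho&123&132&213&231&312&321\\\hline
(2314)&3&2&2&8&2&0\\\hline
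J_m\oplus1&0&m-1&2&2&m-1&m^2
\end{array}
\]
This contradiction completes the proof. \qed

\begin{cor}
For $k\geq5$, the numbers of PWE classes and of non-isomorphic generating
trees in $S_k$ are, respectively,
\[\frac{k!}{2}-2(k-2)!-2(k-3)!+(k-5)!+1\quad\text{and}\quad
\frac{k!}{2}-2(k-2)!+(k-4)!.\]
\end{cor}

\pf There are $k!/2$ complementary pairs. For PWE we subtract the number of
sums which are not in normal form. The first component needs replacing in
$\sum_{i=1}^{k-2}i!+(k-3)!$ of them, the last in $(k-2)!$, and both in
$\sum_{i=0}^{k-4}i!+(k-5)!$. For trees we subtract only the sums whose first
or last component is $(21)$. \qed

\section{Partial Permutations}

We turn to Theorem~\ref{thm-holes}; in this section ``moves'' are the moves
of that theorem. We have $\sigma\sst\sigma^c$, and $\sst$ is preserved when
both patterns are reversed. So the ``if'' part follows from
\cite[Sections 4--5]{CJJK}, where (M) and (W) are treated.

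Assume that $\sigma\sst\tau$. Taking $H=\emptyset$ gives $\sigma\sim\tau$.
Moreover, $\diamond\pi$ avoids $\sigma$ exactly when $\pi$ avoids
$\sigma[2,k]$, and similarly at the other end. Hence $\sst$ passes to all
windows.

\subsection*{Three tests}
Let $n=k+1$. An occurrence of $\sigma$ omits one position, which we may take
to be a non-hole. A non-hole at position $p$ then plays $\sigma_p$ if it
precedes the omitted one, and $\sigma_{p-1}$ if it follows. Fix $i<t<l-1$,
and put
\[x=\sigma_i,\quad a=\sigma_t,\quad b=\sigma_{t+1},\quad c=\sigma_{l-1},\quad
y=\sigma_l.\]

\case{Test 1.} Place the non-holes $P_1,P_2,P_3$ at $i,t+1,l+1$. An avoider
must order $P_1P_2$, $P_1P_3$, $P_2P_3$ oppositely to $xb$, $xy$, $ay$. There
is no avoider if $xaby$ has type $(2413)$ or $(3142)$, and there is one
otherwise.

\case{Test 2.} Place the non-holes $P_1,\ldots,P_4$ at $i,t+1,l,l+1$. The
forbidden types are $acy$ for $P_2P_3P_4$, $xcy$ for $P_1P_3P_4$, and $xby$
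for both $P_1P_2P_4$ and $P_1P_2P_3$.

Suppose that $xby$ and $xcy$ have the same type. Then 16 permutations
satisfy the last three conditions. The first condition removes three of them
if $xacy$ has type $(1342)$, $(1423)$, $(2413)$ or a complement of these,
and two otherwise. Thus
\begin{equation}
s_{k+1}^H(\sigma)=
\begin{cases}
13&\text{if $acy$ is not monotone and $y$ is between $x$ and $a$},\\
14&\text{otherwise.}
\end{cases}
\label{test2}
\end{equation}
We need one more case, $x<c<y<b<a$. There the last two conditions exclude
six permutations, and the first two exclude two more each. This leaves 14
avoiders.

\case{Test 3.} We claim that $s_8^{\{5\}}(14235)=s_8^{\{5\}}(13425)+1$. Write
a partial permutation as $A\diamond C$, with four entries in $A$ and three
in $C$. With a bar separating entries of $A$ from entries of $C$, the
forbidden types are
\[
\begin{array}{lllll}
\text{for }(13425):&1342|\,,&123|4,&13|24,&1|324;\\
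\text{for }(14235):&1423|\,,&132|4,&13|24,&1|234.
\end{array}
\]
Exchange the first two entries of $C$ whenever $C$ ends with its maximum.
This involution exchanges the conditions in the last column and preserves
the others. So we may use $1|234$ in both rows. Now fix $C$, and compare the
numbers of permitted arrangements of $A$. Let $j$ entries of $A$ lie below
$\max C$; only these matter in the two middle columns.

For $j\leq2$ the numbers agree, since 1 precedes 2 in both $(1342)$ and
$(1423)$. For $j=3$, the first row allows the three low entries to have type
$(132)$, and the second allows $(123)$ instead. These two types behave alike
under $13|24$, and each has three permitted extensions to $A$. So the
numbers agree again.

For $j=4$, $A$ ranges over $S_4(123)$ or $S_4(132)$. Unless $C$ has type
$(312)$, the condition $13|24$ says that $A$ splits as a skew sum at
prescribed places. Both numbers are then the same product of Catalan
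numbers. Let $C$ have type $(312)$, with $h$ entries of $A$ below its least
entry and $i$ below its middle value. Only $1\leq h<i\leq3$ gives a new
condition: the values $h+1,\ldots,i$ of $A$ must precede $1,\ldots,h$. For
$(h,i)=(1,2)$, $(2,3)$, $(1,3)$ the numbers are $9,7,6$ in $S_4(123)$, and
$9,7,7$ in $S_4(132)$. This proves the claim.

\begin{lem}
If $\sigma\sst\tau$ have length at least $3$ and the same windows of length
$3$, then $\sigma=\tau$.
\label{lem-triples}
\end{lem}

\pf Otherwise the shortest windows on which they differ are twins. So it
suffices to separate twins of length $k\geq4$. If some of
$\sigma_2,\ldots,\sigma_{k-1}$ lie above $\sigma_1$ and some below, then two
neighbors $\sigma_t,\sigma_{t+1}$ do so. Test 1 with $i=1$, $l=k$ separates
the twins. Otherwise we may assume by symmetry that they all lie above, and
that $\sigma_t<\sigma_{k-1}$ for some $1<t<k-1$. In Test 2, $xacy$ then has
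type $(1342)$ for one twin and $(2341)$ for the other. \qed

\smallskip
Call $j$ a {\it turn} of $\sigma$ if $\sigma[j-1,j+1]$ is not monotone. A
turn is {\it common} if it is a turn of both patterns, and {\it private}
otherwise. Let $D_\sigma(j)$ be the set of $i\leq j-2$ for which
$\sigma_{j+1}$ lies between $\sigma_i$ and $\sigma_{j-1}$ if $j$ is a turn,
and let it be empty otherwise. By (\ref{test2}) with $t=j-1$ and $l=j+1$, we
have $D_\sigma(j)=D_\tau(j)$. This and its mirror image give two facts.
\begin{itemize}
\item[(F1)] Let $j$ be a private turn of $\sigma$, with
$\sigma[j-1,j+1]=(132)$. Then $\sigma_i<\sigma_{j+1}$ for all $i<j$, and
$\sigma_i>\sigma_{j-1}$ for all $i>j$.
\item[(F2)] The {\it hook} of a common turn $j$ consists of the pairs of
positions $(i,j+1)$ with $i<j$, and $(j-1,i)$ with $i>j$. The two patterns
order all pairs of the hook alike, or all oppositely.
\end{itemize}

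\medskip
\noindent{\sc Proof of Theorem~\ref{thm-holes}:} For $k\leq3$ all patterns
are connected by moves. We use induction on $k\geq4$. Inspection of the
moves gives two observations.
\begin{itemize}
\item[(O1)] The patterns connected to a monotone one are the
$J_a\oplus I_b\oplus J_c$ and their complements.
\item[(O2)] Let $\rho$ begin with a descent. If $1\oplus\rho$ is connected
to a pattern beginning with a monotone triple, then $\rho$ is decreasing or
$\rho=(312)$. (Otherwise no move but (C) can alter the first two
components.)
\end{itemize}
Call a pattern {\it $\star$-reduced} if none of its images under complement
and reversal is $\gamma\oplus J_m$ with $m\geq2$, or $\gamma\oplus(312)$, for
a nonempty $\gamma$. We may assume that $\sigma$ and $\tau$ are
$\star$-reduced, and we show that $\tau$ is $\sigma$ or $\sigma^c$.

Steps 1 and 2 rule out private turns. By symmetry it is enough to consider a
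private turn $j$ of $\sigma$ with $\sigma[j-1,j+1]=(132)$.

\case{Step 1.} Suppose that $j\geq3$. By (F1), $\sigma[j-1,k]=1\oplus\rho$.
By induction and (O2), $\rho$ is decreasing or $(312)$. As $\sigma$ is
$\star$-reduced, some $\sigma_i$ with $i<j-1$ exceeds the least of
$\sigma_j,\ldots,\sigma_k$. By (F1) this least entry is not $\sigma_{j+1}$.
So $\rho$ is decreasing, and $\sigma_i\sigma_{j-1}\sigma_j\sigma_k$ has type
$(3142)$. By Test 1, $\tau_k$ lies between $\tau_{j-1}$ and $\tau_j$. But
$\tau[j-1,k]$ is of the form (O1) and begins with a monotone triple, so its
first two entries are consecutive. This is a contradiction.

By symmetry, a private turn of either pattern is therefore at position 2,
with type $(132)$ or $(312)$, or at position $k-1$, with type $(213)$ or
$(231)$.

\case{Step 2.} Suppose that $j=2$. Then $\sigma_1=1$ by (F1). By induction
and (O2), $\sigma[1,k-1]$ is $1\oplus J_{k-2}$ or $(1423)$.

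In the first case $\tau[1,k-1]$ has no turns, by Step 1, and we may take it
to be increasing. Then
\[D=D_\tau(k-1)=\{i\leq k-3:\ \tau_i<\tau_k<\tau_{k-2}\}\]
is an initial segment. As $\sigma$ is $\star$-reduced,
$\sigma_k>\sigma_{k-1}$. There are three possibilities.
\begin{itemize}
\item If $\sigma_k>\sigma_2$, then $\sigma=1\oplus J_{k-2}\oplus1$ and
$D=\emptyset$. So $\tau$ is $I_k$, $I_{k-2}\oplus(21)$ or $I_{k-1}\ominus1$,
contrary to Lemma~\ref{lem-dent}.
\item If $\sigma_{k-2}<\sigma_k<\sigma_2$, then $D$ contains 2 but not 1,
which is impossible.
\item If $\sigma_k<\sigma_{k-2}$, then
$\sigma=1\oplus(J_{k-3}\ominus(12))$, and $k\geq5$ since $\sigma$ is
$\star$-reduced. Here $D=\{1\}$, so $\tau=1\oplus(I_{k-2}\ominus1)$. Test 2
with $(i,t,l)=(1,2,k)$ gives 14 for $\sigma$ and 13 for $\tau$.
\end{itemize}

In the second case $k=5$, and by induction we may take $\tau[1,4]=(1342)$.
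By (F2) at the turn 3, the patterns order the pair $(2,5)$ alike. If
$\sigma_5>\sigma_2$, then $\sigma=(14235)$ and $\tau$ is $(13425)$ or
$(13524)$. Test 3 excludes the former, and Test 2 on the windows $[2,5]$
excludes the latter.

If $\sigma_5<\sigma_2$, then $\tau$ is $(14523)$, $(14532)$ or $(24531)$. In
each case $\tau[2,5]\sim I_4$, so (K4) forces $\sigma=(15234)$. Step 1
excludes $(14523)$, which has a private turn of type $(312)$ at position 4.
Test 2 with $(i,t,l)=(1,2,5)$ gives 13 for $\sigma$ and 14 for the other two.

\case{Step 3.} All turns are now common, so the descent sets are equal or
complementary. If there are no turns, both patterns are monotone. Otherwise
note that the hooks of two turns $j<j'$ share the pair $(j-1,j'+1)$. After
complementing $\tau$ if necessary, the patterns agree on all hooks. If the
descent sets are now equal, then all windows of length 3 agree, and
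$\sigma=\tau$ by Lemma~\ref{lem-triples}. So suppose they are complementary.

If there is only one turn $j$, we may assume that it is a peak of $\sigma$
and, by reversal, that $\sigma_{j-1}<\sigma_{j+1}$. Then
$\tau_{j-1}<\tau_{j+1}\leq\tau_k$, so $\sigma_{j-1}<\sigma_k$. Hence
$\sigma=I_{j-1}\oplus J_{k-j+1}$ is not $\star$-reduced.

Otherwise take consecutive turns $j<j'$. By complementing both patterns and
exchanging them, we may assume that $\sigma_{j-1}<\sigma_{j'+1}$ and that
$\sigma$ decreases from $j$ to $j'$. Then
$\tau_j<\tau_{j-1}<\tau_{j'+1}<\tau_{j'}$. The hooks give
$\sigma_{j-1}<\sigma_{j'}$ and $\sigma_j<\sigma_{j'+1}$, so
$\sigma[j-1,j'+1]=1\oplus J_m\oplus1$ with $m\geq2$. Using the hooks again,
\[\tau[j-1,j'+1]=(21)\oplus I_{m-2}\oplus(21)\sim I_{m+2}.\]
This contradicts Lemma~\ref{lem-dent}. \qed

\medskip
The version of shape-Wilf-equivalence with holes is called {\it
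shape-$\star$-Wilf-equivalence} in \cite{CJJK}. It holds for $I_m,J_m$ and
for $(231),(312)$. By \cite[Section 3]{CJJK}, if it holds for $\sigma,\tau$,
then $\sigma\oplus\gamma\sst\tau\oplus\gamma$ for all $\gamma$.

\begin{cor}
Any two shape-$\star$-Wilf-equivalent patterns are connected by the moves
{\rm (M)} and {\rm (W)}.
\label{cor-shape}
\end{cor}

\pf Apply Theorem~\ref{thm-holes} to $\sigma\oplus(2413)$ and
$\tau\oplus(2413)$. Apart from (C), the only moves available for a pattern
of this form are (M) and (W) inside the first summand. Its complement admits
only (C). \qed

\section{Further Discussion}
\label{sec-discussion}

Waiting times single out a direction, so PWE is not preserved by all
symmetries. For example, $(3214)\approx(1234)$, but
$(1432)\not\approx(1234)$. This is why the symmetries must be added in
Theorem~\ref{thm-main}. By that theorem, the completeness of the list
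(\ref{list}) is equivalent to the following statement, which names no
particular pattern.

\begin{conj}
Wilf-equivalence is generated by PWE and the symmetries.
\end{conj}

We have not proved this, nor have we classified shape-Wilf-equivalence
without holes. Our results do limit the form of a new Wilf-equivalence. It
cannot come from an isomorphism of generating trees, or from a bijection
which preserves the first appearances of all prefixes. By
Corollary~\ref{cor-shape}, it also cannot come from a shape-Wilf-equivalence
which tolerates holes, as both known ones do.

The first obstacle to removing the refinements is Lemma~\ref{lem-window}.
Its analogue for Wilf-equivalence is false: $(13425)$ and $(52431)$ are
reverses of each other, as are $(12453)$ and $(35421)$, and while the
prefixes of the first pair are Wilf-equivalent only up to length 3, so too
$(1234)\not\sim(2431)$ for the second. On the other hand, both known
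families of shape-Wilf-equivalences pass to all windows. It would be very
interesting to know whether every shape-Wilf-equivalence does.

\end{document}
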